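\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\CPre}{\mathrm{CPre}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\edge}[1]{\xrightarrow{#1}}
\newcommand{\val}[1]{[\![#1]\!]}

\title{A Quasi-Polynomial Barrier for All Symbolic Algorithms\\ for Parity Games and Nested Fixpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lower bound is proved for all algorithms that access a parity game through controllable predecessor operations. It is stated in terms of the \emph{width} of the game, the number of values that a progress measure has to take. Width is the only measure of size on which the universal-tree algorithms rely. It can be far smaller than the number of vertices, on which the recent polynomial-time algorithms depend.

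It is shown that $N^{\Omega(\lg N/\lg\lg N)}$ operations are needed on games whose width and priorities are at most~$N$ and whose vertices are described by $\lg^3 N$ bits, although the winner can be verified with $N$ operations. The algorithm may be adaptive and randomised, and it may use unlimited time and memory.

The bound is tight up to the constant in the exponent. The same upper and lower bounds are obtained for the number of evaluations needed to compute a nested fixpoint that can be verified with $N$ evaluations.
\end{abstract}

\section{Context}

\subsection{Parity games and symbolic computation}

Solving a parity game and evaluating a nested fixpoint are two forms of the problem behind $\mu$-calculus model checking and reactive synthesis~\cite{EJ91,BCJLM97}. In these applications the game is often too large to be stored as a list of edges. A \emph{symbolic} algorithm handles sets of vertices, and it learns about the edges by asking from which vertices a player can force the next move into a given set. The number $n$ of vertices is exponential in the number of state variables, so one wants bounds on the number of such operations that do not grow like a power of~$n$.

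Algorithms based on universal trees have such bounds. They use $n$ only to limit the number of leaves of the ordered trees that describe the two players' winning certificates. Say that a game has \emph{width} at most~$s$ if both winning regions have progress measures with at most $s$ values. If the priorities are at most~$d$, then iterating along two trees that are universal for $s$ leaves solves the game with $s^{O(\lg d)}$ operations, however large $n$ is.

The polynomial-time algorithms found in 2026 come with no guarantee of this kind. This leaves open whether the quasi-polynomial barrier has also fallen for symbolic algorithms, that is, whether the number of operations can be polynomial in $s$, $d$, and $\lg n$. We show that it cannot, and we determine the best possible bound up to the constant in the exponent.

\subsection{Related work}

The first quasi-polynomial algorithm is due to Calude et al.~\cite{CJKLS17}. It was followed by succinct progress measures~\cite{JL17}, by recursive algorithms~\cite{LPSW22}, and by algorithms for nested fixpoints~\cite{HS21,ANP21}. Our starting point is the universal attractor decomposition algorithm of Jurdzi\'nski, Morvan, and Thejaswini~\cite{JMT22}. Its correctness theorem assumes only that two given trees embed the shapes of the two winning regions, and the number of vertices plays no role in it. Those authors implement the algorithm in the set-based symbolic model of Chatterjee et al.~\cite{CDHS18}, and they propose adaptive pruning of the trees as a way to make it faster.

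The known quasi-polynomial lower bounds concern restricted methods: separating automata~\cite{CDFJLP19} and evaluators that follow a prescribed tree~\cite{ANP21}. For unrestricted algorithms, there is an $\Omega(n^2/\lg n)$ bound of Parys~\cite{Par13} for nested fixpoints, and there are linear bounds for symbolic graph problems~\cite{CDHL18}.

A recent preprint of OpenAI~\cite{Ope26} gives a polynomial-time algorithm for parity games; see Fearnley~\cite{Fea26} for an exposition and Comin~\cite{Com26} for explicit exponents. Jha and Chalasani~\cite{JC26} show that $O(n^2\lg(nd))$ evaluations suffice for any nested fixpoint over subsets of an $n$-element set. They also point out that such a bound gives no useful guarantee when $n$ is exponential in the size of the model.

We borrow several tools. Describing progress measures by graph homomorphisms follows the theory of universal graphs~\cite{CFGO22}, and the interleaving of two trees comes from~\cite{JMT22}. Our schedules are a variant of the rectangle overlays of communication complexity~\cite{PSS14}. The device of discarding thin rectangles one after another is modelled on Garg, G\"o\"os, Kamath, and Sokolov~\cite{GGKS18}.

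\subsection{Our contributions}

Firstly, we prove that every randomised symbolic algorithm needs $d^{\,\Omega(\lg s/\lg\lg d)}$ controllable predecessor operations on games of width~$s$, for $(\lg d)^{16}\le s\le d$ (Theorem~\ref{thm:lower}). The algorithm is told $s$ and may err on games of larger width. No restriction is placed on how it chooses its sets. In particular, the bound applies to the universal algorithm with any pruning rule, and to every implementation of the polynomial-time algorithms in this model. To our knowledge, this is the first quasi-polynomial barrier for parity games that makes no assumption about the method.

Secondly, we show that $d^{\,O(\lg s/\lg\lg d)}$ operations suffice in the same range (Corollary~\ref{cor:upper}). Universal trees therefore miss the optimal exponent by a factor of order $\lg\lg d$, and by no more.

Thirdly, we derive both bounds from one combinatorial object, which we call a \emph{schedule}. Every schedule yields an algorithm. Conversely, we construct random games on which every algorithm has to follow a schedule.

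Finally, we transfer both bounds to nested fixpoints of arbitrary monotone functions. There they determine the worst-case gap between the cost of computing a value and the cost of verifying it (Theorem~\ref{thm:nested}).

The results have the following limits. They give no new bound in terms of $n$ for explicitly stored games. The model is that of~\cite{JMT22}, in which there is no successor operation and an attractor costs as many operations as it has layers. The upper bound counts controllable predecessor operations only, and it takes $s$ as an input.

\section{Dominia and witnesses}

\subsection{Games and symbolic algorithms}

A \emph{parity game} is played on a finite directed graph with vertex set~$V$ and without dead ends. Every vertex $v$ is owned by Even or by Odd and has a priority $\pi(v)\in\{0,\dots,d\}$. Even wins a play if the highest priority that occurs infinitely often is even, and Odd wins otherwise. The two winning regions partition~$V$, and both players have positional winning strategies~\cite{EJ91}.

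For a player~$P$ and a set $X\subseteq V$, the set $\CPre_P(X)$ consists of the vertices of~$P$ that have a successor in~$X$ and the vertices of the opponent that have all their successors in~$X$. If $X$ and $X'$ are disjoint, then so are $\CPre_\Even(X)$ and $\CPre_\Odd(X')$.

A \emph{symbolic algorithm} is given the vertices, their owners, and their priorities. It can access the edges only by applying $\CPre_\Even$ or $\CPre_\Odd$ to sets of its choice. Each application is one \emph{step}, and all other computation is free. For a randomised algorithm we count steps in the worst case. We write $[m]=\{1,\dots,m\}$.

\subsection{Witnesses and width}

From now on, a \emph{graph} is a finite set of \emph{nodes} with edges $\alpha\edge{p}\alpha'$ labelled by priorities. It is a \emph{graph of Even} if the highest priority on every cycle is even, and a \emph{graph of Odd} if that priority is always odd. A \emph{witness} for player~$P$ is a graph of~$P$ together with a set $V_\alpha\subseteq V$ for each node~$\alpha$, such that
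\begin{equation}\label{eq:witness}
V_\alpha\;\subseteq\;\CPre_P\Bigl(\;\bigcup_{\alpha\edge{p}\alpha'}V_{\alpha'}\cap\pi^{-1}(p)\Bigr).
\end{equation}
The union of the sets $V_\alpha$ is the \emph{dominion} of the witness. Player~$P$ wins from it, because $P$ can make the play trace a path in the graph. A witness with $s$ nodes can be checked in $s$ steps.

A game has \emph{width} at most~$s$ if each winning region is the dominion of a witness with at most $s$ nodes.

The usual way to obtain a witness is to take a positional strategy that keeps the play in a set~$D$, and to partition $D$ into cells. Label each edge that the strategy allows by the priority of its target, and contract the cells. If the result is a graph of~$P$, then the cells form a witness. The level sets of a progress measure are such a partition, and so are the layers of the attractors in an attractor decomposition. Taking singletons shows that the width is at most~$|V|$.

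\subsection{Ordered trees and their interleaving}

A \emph{tree} of player~$P$ is a row of leaves $1,\dots,s$ with a \emph{separator} from $\{0,\dots,d\}$ between every two neighbours. Separators are odd in trees of Even and even in trees of Odd. This encodes the ordered tree in which a separator is the level of the closest common ancestor of its two neighbours.

For leaves $i\ne i'$, let $\delta(i,i')$ be the largest separator between them, and let $\delta(i,i)=-1$. We regard the tree as a graph on its leaves, with an edge $i\edge{p}i'$ whenever
\[
\bigl(\delta(i,i')\ge p\text{ and }i'<i\bigr)\quad\text{or}\quad\bigl(\delta(i,i')<p\text{ and $p$ has the parity of $P$}\bigr).
\]
The next proposition is the standard existence of progress measures~\cite{EJ91,JL17,CFGO22}.

\begin{proposition}\label{prop:trees}
Every tree of $P$ is a graph of~$P$. Every graph of $P$ with at most $s$ nodes has an edge-preserving map to a tree of $P$ with $s$ leaves.
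\end{proposition}

\begin{proof}
Suppose that the highest priority $p$ on a cycle in a tree has the wrong parity. The separators that are at least~$p$ cut the row into intervals. No edge of the cycle goes to a later interval, and an edge of priority~$p$ goes to an earlier one. This is impossible.

For the second claim, we show by induction on~$c$ that a graph with priorities at most~$c$ maps to a tree with separators at most~$c$ and no more leaves than the graph has nodes. For $c=-1$ one leaf suffices. If $c$ has the parity of~$P$, ignore the edges of priority~$c$; the resulting tree has all such edges. Otherwise no edge of priority~$c$ lies within a strongly connected component. Map each component by induction, and join the trees by separators~$c$ so that edges between components go to the left. Finally, add leaves on the right if there are fewer than~$s$.
\end{proof}

Let $\Ac$ be a graph of Even and $\Bc$ a graph of Odd. A \emph{pair} consists of a node of each. The pair $(\alpha',\beta')$ is a \emph{successor} of $(\alpha,\beta)$ if $\alpha\edge{p}\alpha'$ and $\beta\edge{p}\beta'$ for some~$p$.

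Suppose now that both graphs are trees. For pairs $u=(i,j)$ and $u'=(i',j')$, let
\[
\Delta(u,u')=\max\bigl(\delta(i,i'),\delta(j,j')\bigr).
\]
If $u\neq u'$, then exactly one of the two trees attains this maximum. Write $u'\prec u$ if in that tree the leaf of $u'$ is to the left of the leaf of~$u$.

\begin{proposition}[Interleaving]\label{prop:order}
The relation $\prec$ is a linear order that extends the coordinatewise order. If $u\preceq v\preceq w$, then $\Delta(u,w)=\max(\Delta(u,v),\Delta(v,w))$. The successors of a pair $u$ are exactly the pairs $u'\prec u$.
\end{proposition}

\begin{proof}
For each level~$\ell$, take the tree whose separators have the parity of~$\ell$, and count its separators that are at least~$\ell$ and lie to the left of the leaf of~$u$. The highest level at which the counts of $u$ and $u'$ differ is $\Delta(u,u')$. Hence $\prec$ is the lexicographic order on the vectors of counts, which gives the first two claims.

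If $u'\prec u$, then both trees have the required edge of priority $\Delta(u,u')$. Conversely, suppose that both have it for some priority~$p$. In the tree whose player has the other parity, $\delta\ge p$. So $\delta\ge p$ holds in the tree that attains~$\Delta$, and the edge goes to the left there.
\end{proof}

\section{Schedules and algorithms}

\subsection{Schedules}

A \emph{schedule} for $\Ac$ and $\Bc$ is a sequence of rectangles $A_1\times B_1,\dots,A_L\times B_L$ of pairs, such that every successor of a pair in $A_t\times B_t$ lies in an earlier rectangle. Its \emph{length} is~$L$, and it \emph{covers} the pairs that lie in its rectangles. A schedule remains a schedule if we restrict it to induced subgraphs or omit its empty rectangles.

For two trees, listing the pairs one at a time in the order~$\prec$ is a schedule. This is the order in which the universal algorithm of~\cite{JMT22} visits the leaves of its recursion. In general we take for $\Ac$ and $\Bc$ disjoint unions of many small trees, so that one rectangle can serve many trees at once.

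\subsection{From schedules to algorithms}

Given a schedule, we run the following algorithm.

\begin{quote}
Set $U(\alpha)\leftarrow V$ for every node $\alpha$ of $\Ac$.\\[2pt]
For $t=1,\dots,L$:\\
\hspace*{1.5em}$X_t\leftarrow\bigcup\,\bigl\{\,U(\alpha')\cap\pi^{-1}(p)\;:\;\alpha\in A_t,\ \alpha\edge{p}\alpha'\,\bigr\}$;\\
\hspace*{1.5em}$U(\alpha)\leftarrow U(\alpha)\cap\CPre_\Even(X_t)$ for every $\alpha\in A_t$.\\[2pt]
Return $\bigcup_\alpha U(\alpha)$.
\end{quote}

\begin{proposition}[Dominion separation]\label{prop:algorithm}
If the schedule covers all pairs, then the algorithm returns, after $L$ steps, a set that contains the dominion of every witness for Even on~$\Ac$ and is disjoint from the dominion of every witness for Odd on~$\Bc$.
\end{proposition}

\begin{proof}
Fix two such witnesses. We show that $V_\alpha\subseteq U(\alpha)$ at all times, and that $U(\alpha)\cap V_\beta=\emptyset$ once $(\alpha,\beta)$ has been covered. The first property is preserved by~\eqref{eq:witness} and monotonicity.

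For the second, let $\beta\in B_t$, and let $X'$ be the argument of $\CPre_\Odd$ in condition~\eqref{eq:witness} for~$\beta$. A vertex of $X_t\cap X'$ would lie in $U(\alpha')\cap V_{\beta'}$ for a successor $(\alpha',\beta')$ of a pair in $A_t\times B_t$. That successor was covered earlier, so there is no such vertex. Hence $V_\beta\subseteq\CPre_\Odd(X')$ is disjoint from $\CPre_\Even(X_t)$.
\end{proof}

\begin{theorem}[Short schedule]\label{thm:short}
Let $d\ge4$, and let $\Ac$ and $\Bc$ be the disjoint unions of all trees of Even and of all trees of Odd with $s$ leaves. Some schedule of length $d^{\,O(1+\lg s/\lg\lg d)}$ covers all pairs.
\end{theorem}

The proof is in Appendix~\ref{app:short}. A universal tree pays a factor of about~$d$ to halve the number of leaves. A schedule can divide that number by about $\sqrt{\lg d/\lg\lg d}$ for a factor of~$d^{O(1)}$.

\begin{corollary}[Upper bound]\label{cor:upper}
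Given $s$, a deterministic symbolic algorithm computes the winning regions of every game of width at most~$s$ in $d^{\,O(1+\lg s/\lg\lg d)}$ steps.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:trees}, the two witnesses map to $\Ac$ and~$\Bc$. Give each node of $\Ac$ and $\Bc$ the union of the sets of its preimages, and apply Proposition~\ref{prop:algorithm}.
\end{proof}

\section{Lower bound via structural theorems}

The aim of this section is our main result.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d$ be sufficiently large and let $(\lg d)^{16}\le s\le d$. There is a family of games with the same vertices, owners, and priorities, such that:
\begin{itemize}
\item there are at most $2^{\lg^3 d}$ vertices, and the priorities are at most~$d$;
\item in every game one player wins from all vertices, and the width is at most~$s$;
\item every randomised symbolic algorithm that names the winner of each game with probability at least $2/3$ needs at least $d^{\,\lg s/(10\lg\lg d)}$ steps.
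\end{itemize}
\end{theorem}

The proof combines two structural theorems. The first says that schedules for certain families of trees are long. The second turns these families into games on which an algorithm learns nothing that a schedule would not reveal. Both use the following parameters. Let $k\ge1$, let $m\geq2$ be a power of two, and put
\begin{equation}\label{eq:parameters}
b=480\,k^2\lg m,\qquad q=2kbm+2,\qquad Q=m^{k(k+4)}.
\end{equation}
We assume that $b\le m$, which implies $m\ge2^{10}$. Trees in this section have edges with priorities from $\{0,\dots,q\}$.

\subsection{Long schedule theorem}

\begin{theorem}[Long schedule]\label{thm:long}
There is a set $\Omega$ of size $Q^3$, and for every $x\in\Omega$ a tree $\Ec_x$ of Even and a tree $\Oc_x$ of Odd, each with $b^k$ leaves and separators below~$q$, with the following property. Let $\Ac$ and $\Bc$ be the disjoint unions of the trees $\Ec_x$ and of the trees~$\Oc_x$. Let $X,Y\subseteq\Omega$ have at least $Q$ elements each. If a schedule covers all pairs in $\Ec_x\times\Oc_y$ for all $x\in X$ and $y\in Y$, then its length is at least $(m/2)^k$.
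\end{theorem}

The proof is in Appendix~\ref{app:long}. The trees have $k$ layers of $b$-fold branching, and each child carries a digit from~$[m]$. Comparing the digits of $\Ec_x$ and $\Oc_y$ colours each child red or blue, and all red children precede all blue ones in the interleaving. Until a schedule first enters a blue child, it must use different rectangles for different digits. This multiplies its length by $m/2$ in each layer.

\subsection{Masking theorem}

Fix $\Omega$, $\Ac$, and $\Bc$ as in Theorem~\ref{thm:long}. Let $\alpha_x$ and $\beta_x$ be the rightmost leaves of $\Ec_x$ and~$\Oc_x$. For a node of $\Ac$, the \emph{opposite} graph is~$\Bc$, and vice versa. Put $\Lambda=Q^5$. We define a random game~$\Gc_0$.

\paragraph{Vertices.}
For every node $\gamma$ there is a \emph{class} $C_\gamma$ of $\Lambda^8$ vertices of priority~$0$. They belong to Odd if $\gamma$ is in~$\Ac$, and to Even if $\gamma$ is in~$\Bc$. There is a \emph{root}~$r$ of priority~$0$ that belongs to Even. There are two \emph{exits}, of priorities $q+1$ and $q+2$, whose only successor is~$r$.

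For every class vertex $w$ and every $p\in\{0,\dots,q\}$ there is an \emph{entry} $(w,p)$ of priority~$p$, whose only successor is~$w$. A \emph{$p$-move} to~$w$ is an edge to $(w,p)$. The owners of exits and entries are immaterial. There are at most $\Lambda$ classes and at most $\Lambda^{10}\le m^{250k^2}$ vertices.

\paragraph{Random choices.}
Every vertex of $C_\gamma$ receives a hidden label. The \emph{common} labels of $C_\gamma$ are:
\begin{itemize}[nosep]
\item the label \emph{blank};
\item every edge of the opposite graph;
\item the label \emph{gate}, if $\gamma=\alpha_x$ for some~$x$.
\end{itemize}
The \emph{rare} labels of $C_\gamma$ are:
\begin{itemize}[nosep]
\item every $(\gamma',e)$, where $\gamma'$ is a node of the opposite graph and $e$ is an edge that ends in~$\gamma$;
\item the label \emph{goal}, if $\gamma=\alpha_x$ for some~$x$;
\item every $x\in\Omega$, if $\gamma=\beta_y$ for some~$y$.
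\end{itemize}
A class has at most $2Q^3b^{2k}(q+1)+Q^3+2\le\Lambda$ labels. The labels of the vertices are drawn independently, with weight $1$ for each common label and weight $\Lambda^{-6}$ for each rare one. We also draw independent bits $\xi(x,y)$ for $x,y\in\Omega$, each equal to~$1$ with probability $\rho=1/(100\,m^kQ)$.

\paragraph{Edges.}
\begin{description}[nosep]
\item[Base moves.] If $\gamma\edge{p}\gamma'$, then every vertex of $C_\gamma$ has a $p$-move to every vertex whose label is an edge that leaves~$\gamma'$.
\item[Special moves.] If a vertex of $C_\gamma$ is labelled by an edge $e=(\gamma_1\edge{p}\gamma_2)$, then it has a $p$-move to every vertex of $C_{\gamma_2}$ labelled $(\gamma,e)$.
\item[Gate moves.] If $\xi(x,y)=1$, then every gate in $C_{\alpha_x}$ has a $0$-move to every vertex of $C_{\beta_y}$ labelled~$x$.
\item[Root moves.] The root has a $0$-move to every gate.
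\item[Exit edges.] The root and the class vertices of Even have an edge to the exit of priority $q+1$. The class vertices of Odd have an edge to the exit of priority $q+2$.
\end{description}

\medskip
Now choose $x^*,y^*\in\Omega$ uniformly and independently of everything else. The game $\Gc_\Even$ is $\Gc_0$ with additional $0$-moves from the root to the goals in~$C_{\alpha_{x^*}}$. The game $\Gc_\Odd$ is obtained from $\Gc_0$ by setting $\xi(x,y^*)=1$ for all~$x$.

\begin{proposition}\label{prop:width}
With probability at least $0.99$, Even wins everywhere in $\Gc_\Even$, Odd wins everywhere in $\Gc_\Odd$, and both games have width at most $2b^k+9$.
\end{proposition}

\begin{proof}
Each label has probability at least $\Lambda^{-7}$. So, except with probability $\Lambda^2e^{-\Lambda}$, every label occurs in its class. Assume that it does.

In $\Gc_\Even$, let Even move from the root to a goal in $C_{\alpha_{x^*}}$, take a special move at vertices labelled by edges of~$\Ec_{x^*}$, and exit from all her other class vertices. For each leaf $\alpha$ of $\Ec_{x^*}$, form a \emph{leaf cell} from the vertices of $C_\alpha$ with rare labels and the vertices labelled by edges that leave~$\alpha$. The remaining class vertices form two cells, one for each owner. For each of these $b^k+2$ cells, the entries of its vertices form another cell. The root and the two exits are singletons.

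Consider the contracted graph. The leaf cells, their entries, the root, and the exit of priority $q+2$ form a part that no edge leaves. A cycle in this part either visits that exit or follows a cycle of~$\Ec_{x^*}$, so its highest priority is even. There is no other cycle, because the remaining class vertices of Odd move only to an exit or to vertices of Even, and those of Even exit. So the cells form a witness for Even with at most $2b^k+7$ nodes.

In $\Gc_\Odd$, let Odd move from every gate to $C_{\beta_{y^*}}$, take a special move at vertices labelled by edges of~$\Oc_{y^*}$, and exit from all his other class vertices. Form the cells in the same way from~$\Oc_{y^*}$, with two more cells for the gates and their entries. No edge leaves the part formed by the leaf cells, the gates, their entries, the root, and the exit of priority $q+1$. A cycle in this part either visits that exit or follows a cycle of~$\Oc_{y^*}$, and as before there is no other cycle.
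\end{proof}

\begin{theorem}[Masking]\label{thm:mask}
Suppose that a deterministic symbolic algorithm always takes fewer than $(m/2)^k/(4q+4)$ steps. With probability at least $0.96$, it receives the same answers on $\Gc_\Even$ and on~$\Gc_\Odd$.
\end{theorem}

The proof is in Appendix~\ref{app:mask}. The idea is that the targets of a special move are too rare to be guessed. A set that contains one of them therefore contains a sample of the common labels of the same class, and the base moves to that sample hide the special move. To see it, the algorithm must first identify and remove those labels, which requires seeing their own special moves. The resulting dependencies are those of a schedule.

\subsection{Proof of the lower bound and its tightness}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lfloor\lg s/(4\lg\lg d)\rfloor$, and let $m$ be the largest power of two not exceeding~$d^{7/8}$. Then $k\ge4$ and $k\ge\lg s/(5\lg\lg d)$. For large~$d$, the parameters in~\eqref{eq:parameters} satisfy
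\[
b\le(\lg d)^3\le m,\qquad q+2\le d,\qquad 2b^k+9\le2s^{3/4}+9\le s,\qquad m^{250k^2}\le2^{\lg^3d},
\]
and
\[
\frac{(m/2)^k}{4q+4}\;\ge\;\frac{(d^{7/8}/4)^k}{4d}\;\ge\;d^{\,k/2}\;\ge\;d^{\,\lg s/(10\lg\lg d)}.
\]

The family consists of all outcomes of $\Gc_\Even$ and $\Gc_\Odd$ for which the conclusion of Proposition~\ref{prop:width} holds. Suppose that a randomised algorithm takes fewer than $(m/2)^k/(4q+4)$ steps on the family. Stop it at that bound on all other games, and fix its random choices. By Proposition~\ref{prop:width} and Theorem~\ref{thm:mask}, with probability at least $0.95$ both games are in the family, have different winners, and receive the same output. Averaging over the algorithm's choices, some game in the family has error probability at least $0.475>1/3$.
\end{proof}

\begin{corollary}[Complexity]
For large $d$ and $(\lg d)^{16}\le s\le d$, the deterministic and the randomised number of steps needed to solve games of width at most~$s$ are both $d^{\,\Theta(\lg s/\lg\lg d)}$. In particular, no symbolic algorithm solves all $n$-vertex games of width~$s$ in a number of steps polynomial in $s$, $d$, and $\lg n$.
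\end{corollary}

\section{Computing nested fixpoints}

\subsection{Evaluations and certificates}

Let $V$ be a finite set and let $f:\mathcal P(V)^{d+1}\to\mathcal P(V)$ be monotone. Its \emph{nested fixpoint} is
\[
\val f=\eta_dX_d.\;\cdots\;\eta_0X_0.\;f(X_0,\dots,X_d),
\]
where $\eta_p=\nu$ for even~$p$ and $\eta_p=\mu$ for odd~$p$. In the black-box model~\cite{BCJLM97,Par13,ANP21}, an algorithm pays only for evaluations of~$f$. A \emph{certificate} for~$f$ is a set of arguments such that $\val g=\val f$ for every monotone~$g$ that agrees with $f$ on them. The least size of a certificate is the cost of verifying~$\val f$.

We use two known facts. First, $v\in\val f$ if and only if Even wins from~$v$ in the following \emph{fixpoint game}~\cite{BKMP19,HS21}. At~$v$, Even picks an argument $X$ with $v\in f(X)$. Odd then picks a priority~$p$ and an element of~$X_p$, from which the play continues. A player who cannot move loses. Second, the winning region of Even in a parity game is $\val f$ for
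\begin{equation}\label{eq:game}
f(X_0,\dots,X_d)=\CPre_\Even\Bigl(\bigcup_pX_p\cap\pi^{-1}(p)\Bigr);
\end{equation}
see~\cite{EJ91}.

\subsection{Computing versus verifying}

\begin{theorem}\label{thm:nested}
Consider the task of computing $\val f$, given that $f$ has a certificate of size at most~$s$. It can be solved deterministically with $d^{\,O(1+\lg s/\lg\lg d)}$ evaluations. For large $d$ and $(\lg d)^{16}\le s\le d$, every randomised algorithm with success probability $2/3$ needs at least $d^{\,\lg s/(10\lg\lg d)}$ evaluations, even if $|V|\le2^{\lg^3d}$.
\end{theorem}

\begin{proof}
Define a witness for Even as before, with~\eqref{eq:witness} replaced by $V_\alpha\subseteq f(X^\alpha)$, where $X^\alpha_p$ is the union of the sets $V_{\alpha'}$ with $\alpha\edge{p}\alpha'$. For Odd, use the dual function
\[
\bar f(X_0,\dots,X_d)=V\setminus f(V\setminus X_0,\dots,V\setminus X_d).
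\]
For the function~\eqref{eq:game} these are the witnesses of Section~2. The dominion of a witness for Even lies in~$\val f$, by the fixpoint game. Dually, the dominion of a witness for Odd lies outside~$\val f$.

For the upper bound, let $Z^1,\dots,Z^s$ be a certificate and put $g(X)=\bigcup\{f(Z^t):Z^t\subseteq X\}$. This function is monotone and agrees with $f$ on the certificate, so $\val g=\val f$. In the fixpoint game of~$g$, Even loses nothing by picking only the arguments~$Z^t$. Take a positional winning strategy $\sigma:\val f\to[s]$ of this kind. On the range of~$\sigma$, draw an edge $t\edge{p}\sigma(w)$ for every $w\in Z^t_p$. Every cycle is traced by a play that follows~$\sigma$, so this is a graph of Even. With $V_t=\sigma^{-1}(t)$ it is a witness whose dominion is~$\val f$. Dually, the complement of $\val f$ is the dominion of a witness for Odd with at most $s$ nodes.

Now run the algorithm of Section~3, evaluating $f$ at step~$t$ on the sets $\bigcup\{U(\alpha'):\alpha\in A_t,\ \alpha\edge{p}\alpha'\}$ for $p=0,\dots,d$. The proof of Proposition~\ref{prop:algorithm} applies, because $f(X)$ and $\bar f(X')$ are disjoint whenever $X_p\cap X'_p=\emptyset$ for all~$p$. Proposition~\ref{prop:trees} and Theorem~\ref{thm:short} give the bound.

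For the lower bound, take the functions~\eqref{eq:game} of the games in Theorem~\ref{thm:lower}. An evaluation is one step. Each game has a witness with at most $s$ nodes and dominion~$V$. The arguments needed to check it form a certificate, since it remains a witness for every monotone function with the same values there.
\end{proof}

\appendix

\section{Short schedule theorem}\label{app:short}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
A \emph{timetable} is a map $\tau$ from pairs to a linearly ordered set, such that:
\begin{enumerate}[label=(\roman*)]
\item $\tau$ is strictly increasing along $\prec$ for every two trees;
\item if $\tau(\alpha,\beta)=\tau(\alpha',\beta')$, then $\tau(\alpha,\beta')\le\tau(\alpha,\beta)$.
\end{enumerate}
For each value $t$ of~$\tau$, take the smallest rectangle that contains $\tau^{-1}(t)$. By~(ii), its pairs have values at most~$t$. By~(i) and Proposition~\ref{prop:order}, their successors have values below~$t$. So these rectangles form a schedule that covers all pairs.

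Let $c=\lceil\lg(d+1)\rceil$, let $K\ge2$ be an integer, and put $F=(2c)^{K^2}K^2(2d+3)$. By induction on $e+e'$, we construct a timetable with at most $F^{e+e'}$ values for all trees of Even with $K^e$ leaves and all trees of Odd with $K^{e'}$ leaves. It also serves for smaller trees, once we fix a way of padding each of them on the right. The case $e=e'=0$ is trivial.

\paragraph{Skeleton and stage.}
The \emph{pivots} of a tree with $K^e$ leaves are the $K$ leaves $1,\,1+K^{e-1},\,1+2K^{e-1},\dots$ if $e\ge1$, and the only leaf if $e=0$. For two trees $\Ec$ and~$\Oc$, the \emph{skeleton} is the set of pairs of pivots.

Take two consecutive pivots of $\Ec$ and two consecutive pivots of~$\Oc$. Their values of~$\delta$ are distinct $c$-bit numbers. Record the first position at which they differ, counting from the most significant bit, and the bit of~$\Ec$ there. The \emph{stage} of $(\Ec,\Oc)$ is the list of all these records. Order records by position and then by bit, and order stages lexicographically. There are at most $(2c)^{K^2}$ stages. The stage determines the outcome of all these comparisons, and hence the order $\prec$ on the skeleton.

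Suppose that $(\Ec,\Oc)$ and $(\Ec',\Oc')$ have the same stage. Then the numbers of $\Ec$ and $\Oc'$ also differ at each recorded position. So each record of $(\Ec,\Oc')$ is either the same or has an earlier position, and the stage of $(\Ec,\Oc')$ is no larger.

\paragraph{Anchor and offset.}
For a pair $u$, let $\ell$ be its least distance $\Delta$ to the skeleton. If some skeleton pair $v\preceq u$ is at distance~$\ell$, then the \emph{anchor} of~$u$ is the last skeleton pair $\preceq u$, and its \emph{offset} is $\ell+1$. Otherwise the anchor is the first skeleton pair after~$u$, and the offset is $-(\ell+1)$. By Proposition~\ref{prop:order}, the anchor is at distance~$\ell$ from~$u$. Skeleton pairs have offset~$0$.

As $u$ increases between two consecutive skeleton pairs, its distance to the first does not decrease and its distance to the second does not increase. After the last skeleton pair, the distance to that pair does not decrease. Hence (anchor, offset) is lexicographically non-decreasing along~$\prec$.

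Fix an anchor and a non-zero offset, and suppose that $\ell$ is odd. A pair $(i,j)$ is at distance~$\ell$ from the skeleton exactly when the nearest pivots to $i$ are at distance~$\ell$ and some pivot is at distance less than~$\ell$ from~$j$. The skeleton pairs at distance~$\ell$ from $(i,j)$ are then those $(z,z')$ with $\delta(z,i)=\ell$ and $\delta(z',j)<\ell$. Such a pair precedes $(i,j)$ if and only if $z<i$. If some such $z$ is smaller than~$i$, then the offset is positive, and the anchor consists of the last pivot before~$i$ and the last such~$z'$. Otherwise the anchor consists of the first pivot after~$i$ and the first such~$z'$.

It follows that the pairs with the given anchor and offset form a product $I\times J$, where $I$ is determined by~$\Ec$, and $J$ by~$\Oc$, together with the anchor and the offset. The set $I$ lies within a run of consecutive leaves that are not pivots, so it has fewer than $K^{e-1}$ elements. If $\ell$ is even, the same holds with the two trees exchanged.

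\paragraph{The timetable.}
The sets $I$ and $J$ are trees, with $\delta$ inherited from $\Ec$ and~$\Oc$. Let $\tau'(u)$ be the value of $u$ in the inductively given timetable for these two trees, and let $\tau'$ be constant on the skeleton. Define
\[
\tau(u)=\bigl(\text{stage},\ \text{rank of the anchor in the skeleton},\ \text{offset},\ \tau'(u)\bigr),
\]
ordered lexicographically. It has at most $F^{e+e'}$ values, and it satisfies~(i).

For~(ii), let $\tau(\alpha,\beta)=\tau(\alpha',\beta')$. If $(\alpha,\beta')$ has a smaller stage, we are done. Otherwise all three pairs have the same stage, and hence the same order on the skeleton. The two given pairs then have the same anchor and offset. By the product form, so does $(\alpha,\beta')$, with the set $I$ of~$\alpha$ and the set $J$ of~$\beta'$. Property~(ii) of $\tau'$ completes the induction.

Finally, take $K=\max\bigl(2,\lfloor\sqrt{\lg d/\lg(2c)}\rfloor\bigr)$ and $e=e'=\lceil\lg s/\lg K\rceil$. Then $F=d^{O(1)}$ and $\lg K=\Omega(\lg\lg d)$.
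\end{proof}

\section{Long schedule theorem}\label{app:long}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Put $n_h=m^{(k+4)h}$, so that $n_k=Q$. We define sets $\Omega_0,\dots,\Omega_k=\Omega$, with $|\Omega_h|=n_h$ for $h<k$ and $|\Omega_k|=Q^3$. Note that $b\ge32\lg|\Omega_h|$ for all~$h$.

\paragraph{Words.}
For $h\ge1$, let $\Sigma_h=[m]\times\Omega_{h-1}$ and $\sigma_h=|\Sigma_h|$. We assign to every $x\in\Omega_h$ a word of length $b$ over~$\Sigma_h$. Its $i$-th letter consists of a \emph{digit} $w_i(x)\in[m]$ and an element $x_i\in\Omega_{h-1}$. A position $i$ is \emph{dense} for a set $X\subseteq\Omega_h$ if at least $\frac78\sigma_h$ different letters occur at position~$i$ in the words of~$X$. We choose the words so that
\begin{equation}\label{eq:dense}
\text{every $X\subseteq\Omega_h$ with $|X|\ge16\sigma_h$ has more than $b/2$ dense positions.}
\end{equation}

Independent uniform words have this property with positive probability. Indeed, for a fixed set of size $16\sigma_h$, a fixed position fails to be dense with probability at most $2^{\sigma_h}(7/8)^{16\sigma_h}\le2^{-2\sigma_h}$. The positions are independent, so \eqref{eq:dense} fails with probability at most
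\[
|\Omega_h|^{16\sigma_h}\cdot2^b\cdot2^{-\sigma_hb}\;\le\;2^{\,b-\sigma_hb/2}\;<\;1.
\]

For a position $i$ and a digit $w$, write $X[i,w]=\{x_i:x\in X,\ w_i(x)=w\}$. If $i$ is dense for~$X$, then $|X[i,w]|<n_{h-1}/2$ for at most $m/4$ digits. Two sets that satisfy the size bound in~\eqref{eq:dense} share a dense position. This gives the following fact.
\begin{quote}
$(\ast)$\ \ If $|X|,|Y|\ge16\sigma_h$, then there are a position $i$ and at least $m/2$ digits $w$ for which both $X[i,w]$ and $Y[i,w]$ have at least $n_{h-1}/2$ elements.
\end{quote}

\paragraph{Trees.}
For $x\in\Omega_0$, both trees have one leaf. For $x\in\Omega_h$ with $h\ge1$, put
\[
\lambda_i(x)=(hb-i)m+w_i(x).
\]
The tree $\Ec_x$ consists of the \emph{children} $\Ec_{x_1},\dots,\Ec_{x_b}$ from left to right, with separator $2\lambda_i(x)+1$ between children $i$ and $i+1$. The tree $\Oc_x$ consists of the children $\Oc_{x_1},\dots,\Oc_{x_b}$ from right to left, with separator $2\lambda_i(x)$ between children $i$ and $i+1$. These separators decrease with~$i$, exceed all separators inside the children, and are below~$q$.

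For $x,y\in\Omega_h$, let \emph{block}~$i$ be the set of pairs formed by a leaf of child~$i$ of $\Ec_x$ and a leaf of child~$i$ of~$\Oc_y$. Call it \emph{red} if $w_i(x)\ge w_i(y)$, and \emph{blue} otherwise. For $i<j$, the distance between children $i$ and $j$ is $2\lambda_i(x)+1$ in $\Ec_x$ and $2\lambda_i(y)$ in~$\Oc_y$. So block~$i$ precedes block~$j$ in the order~$\prec$ if block~$i$ is red, and follows it if block~$i$ is blue. Hence \emph{every red block precedes every blue block}.

\paragraph{The induction.}
We prove the following for $h=0,\dots,k$. Let $X,Y\subseteq\Omega_h$ have at least $n_h/2$ elements each. Consider a schedule for the disjoint unions of the trees $\Ec_x$ with $x\in X$ and of the trees $\Oc_y$ with $y\in Y$. If it covers all pairs, then its length~$L$ is at least $(m/2)^h$. The theorem follows from the case $h=k$ by restricting the given schedule.

The case $h=0$ is trivial. Let $h\ge1$; we may assume that $L\le m^k$. For $t\in[L]$, $i\in[b]$, and $w\in[m]$, define
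\begin{align*}
X_{t,i,w}&=\{x\in X: w_i(x)\le w\text{ and $A_t$ contains a leaf of child $i$ of }\Ec_x\},\\
Y_{t,i,w}&=\{y\in Y: w_i(y)>w\text{ and $B_t$ contains a leaf of child $i$ of }\Oc_y\}.
\end{align*}
The rectangle $A_t\times B_t$ meets a blue block of $(x,y)$ if and only if $(x,y)\in X_{t,i,w}\times Y_{t,i,w}$ for some $i$ and~$w$.

Go through the triples $(t,i,w)$ in order of increasing~$t$, deleting elements of $X$ and~$Y$ as follows. If fewer than $16\sigma_h$ elements of $X_{t,i,w}$ remain, delete them. Otherwise, if fewer than $16\sigma_h$ elements of $Y_{t,i,w}$ remain, delete those. Otherwise stop.

The process stops. If it did not, then, as there are at most $m^{k+2}$ triples and $n_h=m^{k+3}\sigma_h$, each of $X$ and $Y$ would keep at least $(m/2-16)m^{k+2}\sigma_h\ge16\sigma_h$ elements. By~$(\ast)$, some remaining $(x,y)$ would have a blue block. No rectangle would meet that block, although all pairs are covered.

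Suppose that the process stops at a triple with first component~$t$. Let $X'$ and $Y'$ be the remaining parts of the two sets of that triple. Both have at least $16\sigma_h$ elements, and for every $(x,y)\in X'\times Y'$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item No rectangle before the $t$-th meets a blue block of $(x,y)$.
\item The $t$-th rectangle meets a blue block of $(x,y)$. By Proposition~\ref{prop:order}, the earlier rectangles therefore cover all red blocks of $(x,y)$.
\end{enumerate}

Apply $(\ast)$ to $X'$ and~$Y'$ to obtain a position~$i$, and let $w$ be one of the $m/2$ digits. For every element of $X'[i,w]$, choose one $x\in X'$ that gives rise to it, and do the same for $Y'[i,w]$. Restrict the first $t-1$ rectangles to the $i$-th children of the chosen trees. The result is a schedule for the trees indexed by $X'[i,w]$ and $Y'[i,w]$. Block~$i$ is red for all chosen $(x,y)$, so by~(b) this schedule covers all pairs. By induction, at least $(m/2)^{h-1}$ of the restricted rectangles are non-empty.

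No rectangle is counted for two digits $w<w'$. Otherwise its first side would contain a leaf of child~$i$ of some $\Ec_x$ with $x\in X'$ and $w_i(x)=w$, and its second side a leaf of child~$i$ of some $\Oc_y$ with $y\in Y'$ and $w_i(y)=w'$. It would meet a blue block, contrary to~(a). Hence $L\ge(m/2)\cdot(m/2)^{h-1}$.
\end{proof}

\section{Masking theorem}\label{app:mask}

\begin{proof}[Proof of Theorem~\ref{thm:mask}]
Let $\Pre(Z)$ be the set of vertices with a successor in~$Z$. Both controllable predecessors of $Z$ are determined by $\Pre(Z)$ and $\Pre(V\setminus Z)$. So we may assume that the algorithm makes fewer than $(m/2)^k/(2q+2)$ \emph{queries} of the form $\Pre(Z)$. Put $T=m^k$, which bounds their number.

For a query~$Z$, let $Z_p$ be the set of class vertices $w$ with $(w,p)\in Z$. The edges that leave entries or exits, and the edges into exits, involve no random choice. It remains to determine which class vertices have a move into~$Z$, and whether the root has one.

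\paragraph{Uncovering the random choices.}
We run the algorithm on~$\Gc_0$ and uncover the random choices as it proceeds. To \emph{inspect} a vertex is to uncover its label. To \emph{disclose} a label of a class is to uncover which vertices of the class have that label. A vertex is \emph{unknown} until its label has been uncovered in one of these ways. A query~$Z$ is processed in three phases.

\begin{enumerate}
\item Consider each class $C$ and each $p\le q$ in turn. If $Z_p\cap C$ has at least $\Lambda^2$ unknown vertices, call $C$ \emph{$p$-heavy} and inspect the first $\Lambda^2$ of them in a fixed order. Otherwise inspect all of them. The process \emph{fails}, and stops, if an inspected vertex has a rare label, or if the $\Lambda^2$ vertices inspected in a heavy class miss one of its undisclosed common labels.

\item Call a node $\gamma$ \emph{open} if no base move from $C_\gamma$ leads into~$Z$. For every open~$\gamma$ and every edge $e=(\gamma_1\edge{p}\gamma_2)$ of the opposite graph such that $C_{\gamma_2}$ is $p$-heavy, disclose the label $e$ of $C_\gamma$ and the label $(\gamma,e)$ of~$C_{\gamma_2}$.

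\item Let $X=\{x:\alpha_x\text{ is open}\}$ and $Y=\{y:C_{\beta_y}\text{ is $0$-heavy}\}$. For all $(x,y)\in X\times Y$, disclose the label $x$ of~$C_{\beta_y}$. Then perform a \emph{scan} for each $x\in X$: go through the $y$ for which $Z_0\cap C_{\beta_y}$ contains a vertex labelled~$x$, and read the bits $\xi(x,y)$ until one equals~$1$. If one does, disclose the label \emph{gate} of~$C_{\alpha_x}$.
\end{enumerate}

The labels \emph{blank} and \emph{goal} are never disclosed. As long as the process has not failed, the following two properties hold for the current query.
\begin{enumerate}[label=(H\arabic*)]
\item If $C$ is $p$-heavy, then $Z_p\cap C$ contains every common label of~$C$ that was undisclosed at the start of the query.
\item If $C$ is not $p$-heavy, then $Z_p\cap C$ has no unknown vertex and no vertex with an undisclosed rare label.
\end{enumerate}

\paragraph{The uncovered information determines the answers.}
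After phase~1 we know, by (H1) and~(H2), which common labels occur in each set $Z_p\cap C$. This determines the open nodes and the answer for the root. If $\gamma$ is not open, then all of $C_\gamma$ lies in $\Pre(Z)$.

Let $\gamma$ be open and let $e=(\gamma_1\edge{p}\gamma_2)$ be a label of~$C_\gamma$. If $e$ is disclosed after phase~2, then so is $(\gamma,e)$, and both ends of all the corresponding special moves are known. Otherwise $(\gamma,e)$ is undisclosed and $C_{\gamma_2}$ is not $p$-heavy, so by~(H2) none of these moves leads into~$Z$.

The set of $y$ in the scan for $x$ is known, by the disclosures for $y\in Y$ and by~(H2) for $y\notin Y$. If the scan finds no~$1$, then no gate move from $C_{\alpha_x}$ leads into~$Z$. If it finds one, then every gate of that class has such a move, and the gates are disclosed.

So the answer, and hence the next query, is a function of what has been uncovered. In particular, it does not depend on the unread bits. It also follows that, conditioned on what has been uncovered, the unread bits and the labels of unknown vertices are independent. Each such bit equals $1$ with probability~$\rho$, and each such label is distributed over the undisclosed labels of its class in proportion to their weights.

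\paragraph{Failure is unlikely.}
An unknown vertex has any given undisclosed common label with probability at least $1/\Lambda$. Since \emph{blank} is undisclosed, it has a rare label with probability at most $\Lambda^{-5}$. Over the whole run, phase~1 treats at most $\Lambda^2$ combinations of a query, a class, and a priority, and it inspects at most $\Lambda^4$ vertices. The probability of failure is therefore at most $\Lambda^3e^{-\Lambda}+1/\Lambda<0.01$.

\paragraph{The run defines a schedule.}
For each query and each $p\le q$, form the two rectangles
\begin{align*}
R_p&=\{\alpha':\alpha\edge{p}\alpha'\text{ for some open }\alpha\text{ in }\Ac\}\times\{\beta':C_{\beta'}\text{ is $p$-heavy}\},\\
R'_p&=\{\alpha':C_{\alpha'}\text{ is $p$-heavy}\}\times\{\beta':\beta\edge{p}\beta'\text{ for some open }\beta\text{ in }\Bc\}.
\end{align*}
We claim that, listed in the order of the queries, they form a schedule for $\Ac$ and~$\Bc$.

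Let $(\alpha',\beta')\in R_p$, with $\alpha\edge{p}\alpha'$ and $\alpha$ open. Let $(\alpha'',\beta'')$ be a successor through priority~$p'$, and consider the label $e=(\alpha'\edge{p'}\alpha'')$ of~$C_{\beta'}$. If $e$ were undisclosed at the start of the query, then by~(H1) the set $Z_p$ would contain a vertex labelled~$e$. A base move from $C_\alpha$ would lead into~$Z$, although $\alpha$ is open. So $e$ was disclosed during an earlier query. At that query $\beta'$ was open and $C_{\alpha''}$ was $p'$-heavy, so its rectangle $R'_{p'}$ contains $(\alpha'',\beta'')$. The argument for $R'_p$ is symmetric, and the claim follows.

The schedule has length less than $(m/2)^k$. Now consider the sets $X$ and $Y$ in phase~3 of any query. Since $\alpha_x\edge{0}\alpha_x$, the rectangle $R_0$ contains $(\alpha_x,\beta_y)$ for all $(x,y)\in X\times Y$. By Proposition~\ref{prop:order}, all other pairs in $\Ec_x\times\Oc_y$ are successors of this pair, so they are covered too. Theorem~\ref{thm:long} gives
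\begin{equation}\label{eq:thin}
|X|<Q\quad\text{or}\quad|Y|<Q.
\end{equation}

\paragraph{Few gates and few bits are uncovered.}
At each query, mark the elements of $X$ if $|X|<Q$, and otherwise mark the elements of~$Y$. We speak of marked \emph{rows} $x$ and marked \emph{columns} $y$ of the matrix~$\xi$. By~\eqref{eq:thin}, at most $TQ$ rows and at most $TQ$ columns are ever marked. When a scan reads $\xi(x,y)$, the label $x$ of $C_{\beta_y}$ has been disclosed, by~(H2) and the definition of phase~3. So $(x,y)\in X\times Y$ at this or an earlier query, and the row or the column is already marked.

Let $X^*$ be the set of $x$ for which the gates of $C_{\alpha_x}$ are disclosed during the run. Scans of unmarked rows read at most $Q^3\cdot TQ$ different bits, each of which equals $1$ with probability~$\rho$ when first read. Hence
\[
\mathbb E\,|X^*|\;\le\;TQ+\rho\,TQ^4\;\le\;0.02\,Q^3.
\]

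Let $Y^*$ be the set of columns in which some bit is read. There are at most $T^2Q$ scans of marked rows, and each reads at most $1/\rho$ new bits in expectation. All other scans stay in marked columns. Since $Q\ge m^{5k}\ge2^{20}T^3$,
\[
\mathbb E\,|Y^*|\;\le\;TQ+T^2Q/\rho\;=\;TQ+100\,T^3Q^2\;\le\;0.01\,Q^3.
\]

\paragraph{Conclusion.}
The elements $x^*$ and $y^*$ are uniform in $\Omega$ and independent of~$\Gc_0$. So with probability at least $0.96$ the process does not fail, $x^*\notin X^*$, and $y^*\notin Y^*$. Assume that this happens.

The game $\Gc_\Odd$ differs from $\Gc_0$ only in unread bits, so it gives the same answers. The game $\Gc_\Even$ could give a different answer only for the root, and only if $Z_0$ contains a goal of~$C_{\alpha_{x^*}}$. In that case the class is $0$-heavy by~(H2). Its gates are undisclosed, so $Z_0$ contains a gate by~(H1), and the root is in $\Pre(Z)$ in both games. Thus the algorithm receives the same answers on $\Gc_0$, $\Gc_\Even$, and~$\Gc_\Odd$.
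\end{proof}

\end{document}
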